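\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\En}{\mathcal{E}}

\begin{document}

\title{On Optimal Wire-Length Distributions for Self-Assembled
Interconnect Fabrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Self-assembly gives some control over the distribution of wire
lengths, but little over individual wires. Simulations by Teuscher and
others favor a power-law distribution. In this paper we determine, up
to constant factors, what the best of all distributions achieves.
Nodes are scattered at unit density in a cube of side $L$ and
dimension $d\ge2$, and pairs are wired independently, with mean degree
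at most $k$ and expected wire length at most $w$ per node. For every
$k>1$ and every $w$ between a large constant and $L$, the optimal
number of hops is of order $\log w\,(\log L/\log w)^{\Delta}$, where
$\Delta=1/\log_2(2d/(d+1))$. The optimal throughput is of order
$1/(L/w+\log L)$ and the optimal synchronization rate is of order
$w/L$. One isotropic ``staircase'' distribution with $O(\log\log L)$
steps attains all three at once, and does so on nearly the largest
possible fraction of the nodes under random link failures. The results
show that (1) in throughput and synchronization, random assembly is
within a constant factor of every designed bounded-degree network with
the same amount of wire, and that (2) no fixed power-law exponent is
optimal when $w$ is smaller than $L$ by a power of $L$.
\end{abstract}

\section{Introduction and Motivation}
\label{sec:intro}
A chip with billions of nanoscale components may be much cheaper to
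build if its wires are allowed to attach at random. Teuscher
\cite{teuscher06} proposed such a fabric, the \emph{random multitude},
in which randomly placed switches are linked with a probability that
depends on their distance. In simulations with about a hundred nodes,
a power law $l^{-\alpha}$ in the distance $l$ outperformed meshes of
cellular-automata (CA) type in latency, robustness, synchronization,
and density classification. He concluded that power laws strike a
particularly good balance between performance and physical
plausibility.

Three observations motivate a closer look: (1) the comparison was made
at equal connectivity, but the exponent used, $\alpha=1.25$, makes the
mean wire length proportional to the side of the chip; (2) only power
laws and Gaussians were tried; and (3) it remained open how much is
lost against a network in which every wire is placed by design.

We therefore fix a wiring budget and optimize over all rules that wire
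pairs of nodes independently. We prove limits on hops, throughput,
synchronization, and robustness, and we construct a single rule that
reaches them all. Table~\ref{tab:summary} shows the outcome in three
dimensions when the total wire length is proportional to the number of
nodes, as it is in a mesh.

\begin{table}[htb]
\caption{Cube of side $L$, $d=3$, wire per node a large constant.
Here $\Delta\approx1.71$, and $c>0$ depends on $\alpha$.}
\label{tab:summary}
\centering
\begin{tabular}{lll}
\hline
Fabric & Hops & Sync.\ time\\
\hline
CA-like mesh & $\Theta(L)$ & $\Theta(L^2)$\\
Power law, $\alpha<4$ & $\Omega(L^{c})$ & $\Omega(L)$\\
Power law, $\alpha\ge4$ & $\Omega((\log L)^{\Delta+c})$
  & $\Omega(L\log L)$\\
Any independent rule & $\Omega((\log L)^{\Delta})$ & $\Omega(L)$\\
Staircase & $\Theta((\log L)^{\Delta})$ & $\Theta(L)$\\
\hline
\end{tabular}
\end{table}

Section~\ref{sec:overview} reviews earlier work and
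Section~\ref{sec:framework} defines the model. Section~\ref{sec:A}
proves the limits, Section~\ref{sec:B} shows that they are attained,
and Section~\ref{sec:C} applies the results to three tasks.
Section~\ref{sec:conclusion} concludes.

\section{An Overview on Wiring Cost in Spatial Networks}
\label{sec:overview}
Petermann and De Los Rios \cite{petermann06} and Teuscher
\cite{teuscher07} studied how the exponent of a power law trades cost
against distance. Li et al.\ \cite{li10,li13} added power-law
shortcuts of bounded total length to a lattice. From simulations and
scaling arguments they proposed $\alpha=d+1$ as the optimal exponent.
Brede \cite{brede10} optimized networks numerically for
synchronization and wire length and again found power-law tails.
Mourrat and Valesin \cite{mourrat18} gave a rigorous analysis of a
one-dimensional Gibbs ensemble that rewards short paths, in which the
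wires are dependent.

The closest rigorous results concern long-range percolation with a
given power law. For $d<\alpha<2d$, Biskup \cite{biskup04,biskup11}
showed that distances and the diameter are polylogarithmic with
exponent $1/\log_2(2d/\alpha)+o(1)$. Trapman \cite{trapman10} found a
recursive proof of the lower bound, and Biskup and Lin
\cite{biskuplin19} removed the $o(1)$ for typical distances. Spectral
gaps and mixing times for power laws are treated in
\cite{crawford12,dyer20,baran26,mitsche26}.

Our $\Delta$ is Biskup's exponent at $\alpha=d+1$, where the mean wire
length of a power law already diverges. Our lower bound on hops adapts
Trapman's recursion, and our short paths have Biskup's binary
structure. Linking all pairs of subclusters recursively is also a
known design pattern \cite{dcell08}. To our knowledge, what is new is
the optimum over all rules, its dependence on the budget, and its
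simultaneous attainment for all the metrics without logarithmic
losses.

\section{Description of the Framework}
\label{sec:framework}

\subsection{Random Multitudes with a Wiring Budget}
The switch nodes form a Poisson process of intensity one in $[0,L]^d$,
$d\ge2$, and $N=L^d$. There is no underlying lattice. A \emph{rule} is
a symmetric measurable function $p(x,y)\in[0,1]$. Given the nodes,
each pair $x,y$ is wired independently with probability $p(x,y)$. This
is the independent-wire version of the multitude of \cite{teuscher06},
where each switch instead draws a prescribed number of partners. We
call $p$ a \emph{$(k,w)$-rule} if, for all $x$,
\[
\int p(x,y)\,dy\le k,\qquad \int |x-y|\,p(x,y)\,dy\le w .
\]
A rule may depend on $L$, on position, and on direction. Under
\emph{link failures}, each wire survives independently with
probability $q$.

The budget $w$ may vary with $L$. Positive constants $c,C$ may change
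from line to line and depend on the fixed parameters, but never on $L$
or $w$. We write \emph{whp} for ``with probability tending to one as
$L\to\infty$.'' Let $\rho(k)$ be the largest solution of
$\rho=1-e^{-k\rho}$. For $0<\sigma<d$ put
\[
\Delta_\sigma=\frac1{\log_2\frac{2d}{d+\sigma}},\quad
\Delta=\Delta_1,\quad
H=\log w\Big(\frac{\log L}{\log w}\Big)^{\Delta}.
\]
Note that $\Delta_\sigma>1$ increases with $\sigma$, and that
$H\ge\log L$ for $2\le w\le L$.

\subsection{Performance Metrics}
Some nodes are always isolated, so we evaluate connected subnetworks.
For a subnetwork $U$ with $n$ nodes we use:
\begin{itemize}
\item the \emph{mean number of hops} $\bar h$ on a shortest path
between two nodes;
\item the \emph{throughput} $\theta$, the largest rate such that flows
of size $\theta/n$ between all ordered pairs can be routed at once,
with a total flow (\emph{load}) of at most one on each wire;
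\item the \emph{synchronization rate} $\lambda$, the second smallest
eigenvalue of the graph Laplacian.
\end{itemize}
If $f_U$ denotes the mean of a function $f$ on $U$, then $\lambda$ is
the largest number such that, for all $f$,
\[
\lambda\sum_{x\in U}(f(x)-f_U)^2\le
\En_U(f):=\!\!\sum_{\text{wires }xy\text{ of }U}\!\!(f(x)-f(y))^2 .
\]
We call $1/\lambda$ the synchronization time; Section~\ref{sec:C}
justifies the name.

\subsection{The Staircase Multitude}
Let $\gamma=(d+1)/(2d)\le3/4$, so that $\gamma^{-\Delta}=2$. A length
is \emph{dyadic} if it equals $L2^{-i}$ for an integer $i\ge0$.
Algorithm~\ref{alg:stair} defines our rule, a decreasing step function
of the distance. It depends on a large constant $M$. We choose $M$
first and then assume $w\ge w_0$ for a sufficiently large constant
$w_0$.

\begin{algorithm}[htb]
\caption{Construction of a staircase multitude}
\label{alg:stair}
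\begin{small}
\begin{algorithmic}[1]
\STATE Let $\ell_0$ be the largest dyadic length $\le w/2$. Set $s=L$.
\WHILE{$s>\ell_0$}
\STATE Record $s$. Replace it by the smallest dyadic length
$\ge s^\gamma\log s$.
\ENDWHILE
\STATE Call the recorded lengths $\ell_1<\dots<\ell_J=L$. Put
$v_j=\ell_j^d$ for $0\le j\le J$.
\STATE Put $g_J=\lceil ML/w\rceil$, and
$g_j=\lceil M\ell_j\log\ell_j/w\rceil$ for $1\le j<J$.
\STATE Let $\kappa_0$ be constant on the ball of radius $\ell_0/M$
about the origin and zero elsewhere, with integral $k_0=k-M^{-1/2}$.
\STATE For $j\ge1$, let $\kappa_j$ be $1/(g_jv_j)$ on the ball of
radius $\sqrt d\,\ell_j$ and zero elsewhere.
\STATE Wire the nodes by the rule $p(x,y)=\sum_{j=0}^J\kappa_j(x-y)$.
\end{algorithmic}
\end{small}
\end{algorithm}

Physically, one mixes $J+1$ batches of wire, with on the order of one
wire of batch $j$ per $g_j$ nodes. By construction $\ell_0>w/4$ and
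\begin{align}
\ell_{j-1}&\ge\ell_j^\gamma\log\ell_j &&(j\ge1),\label{eq:low}\\
\ell_{j-1}&\le2\ell_j^\gamma\log\ell_j\le\ell_j^{4/5}&&(j\ge2).
\label{eq:up}
\end{align}
Since $M\ell_j/w\le g_j\le2M\ell_j\log\ell_j/w\le\ell_j\log\ell_j$, it
follows that
\begin{equation}
\frac{g_j}{v_{j-1}}\le\ell_j^{-1/2}\ \ (j\ge1),\quad
\frac{g_{j-1}}{g_j}\le\ell_j^{-1/5}\ \ (j\ge2).
\label{eq:g}
\end{equation}

The staircase is a $(k,w)$-rule. Indeed, $\ell_j\ge2^{j-2}w$ gives
$\sum_{j\ge1}1/g_j\le4/M$, and \eqref{eq:up} gives
$\sum_{j\ge1}1/\log\ell_j\le1$. With $C_d$ depending only on $d$, the
mean degree is at most $k_0+C_d/M$, and the wire length per node is at
most $k\ell_0/M+C_d\sum_j\ell_j/g_j\le(k+2C_d)w/M$. Both meet the
budget for large $M$, and $p\le1$ for large $w_0$.

To count the steps, let $x_j=\log\ell_j$ and $y_j=x_j-8\log x_j$. For
$j\ge2$ we have $\gamma x_j\le x_{j-1}\le\gamma x_j+\log(2x_j)$, so
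$y_{j-1}\le\gamma x_j-7\log x_j+C\le\gamma y_j$. As
$y_1\ge\frac12\log w$ and $y_J\le\log L$, we get
$\gamma^{1-J}\le2\log L/\log w$. Hence
\begin{equation}
2^J\log w\le CH,
\label{eq:J}
\end{equation}
and in particular $J=O(\log\log L)$.

\section{Analysis A: Exploring the Limits}
\label{sec:A}
We first ask what no rule can do, and how far power laws fall short of
that limit.

\subsection{Methods}
Let $V(r)$ be the supremum over $x$ of the expected number of nodes
within $r$ hops of a node inserted at $x$. Counting paths gives
$V(r)\le(k+1)^r$. If $V(r)=o(N)$, then by Markov's inequality whp only
$o(N^2)$ pairs are within $r$ hops. Every connected subnetwork with
$\Omega(N)$ nodes then has $\bar h\ge r/2$. Put
\[
\tau(t)=\sup_x\int_{|y-x|>t}p(x,y)\,dy .
\]

\begin{lemma}\label{lem:growth}
For all integers $r\ge1$ and all $R>0$,
\begin{equation}
V(r)\le1+(2R)^d+\tau\Big(\frac Rr\Big)\sum_{i=0}^{r-1}V(i)V(r-1-i).
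\label{eq:rec}
\end{equation}
Suppose that $\tau(t)\le(b/t)^\sigma$ for all $t>0$, where $b\ge2$ and
$0<\sigma<d$. There are $s_0,C$ depending only on $d,\sigma$ such that
for all integers $r\ge s\ge s_0$,
\begin{equation}
\log V(r)\le C\log\big(bsV(s)\big)\,(r/s)^{1/\Delta_\sigma}.
\label{eq:growth}
\end{equation}
\end{lemma}

\begin{proof}
The term $1+(2R)^d$ accounts for the nodes within Euclidean distance
$R$ of $x$. Call the nodes exactly $i$ hops from $x$ generation $i$. A
shortest path of at most $r$ hops to a farther node $y$ contains a
wire longer than $R/r$, from some $z$ in a generation $i<r$ to some
$z'$ in generation $i+1$. The rest of the path has at most $r-1-i$
hops and avoids generations $0,\dots,i$.

Reveal these generations by breadth-first search. By Poisson thinning,
the remaining nodes form a Poisson process of intensity at most one.
Their wires to each other and to generation $i$ are still unexamined.
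By the Mecke formula, each $z$ therefore contributes at most
$\tau(R/r)V(r-1-i)$ pairs $(z',y)$ in conditional expectation. This
proves \eqref{eq:rec}.

Let $\beta=d/(d+\sigma)\in(\frac12,1)$ and $\nu=1/\Delta_\sigma$, so
that $2\beta=2^\nu$. Let $Q=V(i)V(i')$, with $i\le i'$, be the largest
term of the sum. Taking $R^{d+\sigma}=b^\sigma r^{\sigma+1}Q$ gives
$V(r)\le(2^d+2)R^d$, so for a constant $K$,
\begin{equation}
\log V(r)\le\beta\log\big(V(i)V(i')\big)+K\log(br).
\label{eq:logrec}
\end{equation}
Fix $\eta\in(0,\frac14)$ with $\beta(1+(2\eta)^\nu)\le1$, and let
$r\ge1/\eta$. If $i<\eta r$, replace $i$ by
$\lceil\eta r\rceil\le2\eta r$, which preserves \eqref{eq:logrec}. Now
$i,i'\in[\eta r,r-1]$ and
\begin{equation}
\beta\big(i^\nu+(i')^\nu\big)\le r^\nu .
\label{eq:concave}
\end{equation}
This follows from the choice of $\eta$ if $i$ was replaced, and from
concavity otherwise.

Put $u(r)=\log V(r)+K'\log(br)$ with $K'=2K/(2\beta-1)$. By
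\eqref{eq:logrec},
\[
u(r)\le\beta\big(u(i)+u(i')\big)-K\log(br)+2\beta K'\log\tfrac1\eta .
\]
The last two terms have a negative sum for $r\ge s_0$. The bound
$u(r)\le\eta^{-\nu}u(s)(r/s)^\nu$ holds for $\eta s\le r\le s$ because
$u$ increases. It extends to all $r>s$ by induction and
\eqref{eq:concave}.
\end{proof}

Take $s=\max(s_0,\lceil\log b\rceil)$ and use $V(r)\le(k+1)^r$ for
$r\le s$. Then $\log V(r)\le C\log b\,(r/\log b)^{1/\Delta_\sigma}$
for all $r$. Choosing $r$ as large as possible with this bound at most
$\log L$, we find that whp every connected subnetwork with $\Omega(N)$
nodes has
\begin{equation}
\bar h\ge c\log b\,(\log L/\log b)^{\Delta_\sigma}.
\label{eq:hops}
\end{equation}

We also need to bound sums over wires. Suppose that $\psi$ is
symmetric, $0\le\psi\le\Psi$, and $\int\psi(x,y)p(x,y)\,dy\le m$ for
all $x$. By the Mecke formula, the sum of $\psi$ over all wires has
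mean at most $Nm/2$ and variance at most $N(\Psi m+m^2)$. Hence
\begin{equation}
\sum_{\text{wires}}\psi\le Nm\quad\text{whp, if }\Psi=o(Nm).
\label{eq:sum}
\end{equation}

\subsection{Results}
\begin{theorem}\label{thm:limits}
Fix $d\ge2$, $k>1$, and $\delta>0$, and let $2\le w\le L$. For any
$(k,w)$-rule, whp every connected subnetwork with at least $\delta N$
nodes satisfies
\[
\bar h\ge cH,\qquad\theta\le\frac{C}{L/w+\log L},\qquad
\lambda\le\frac{Cw}L .
\]
The bounds on $\theta$ and $\lambda$ also hold for every designed
network on at least $\delta N$ of the nodes with bounded degree and
total wire length at most $wN$. Under link failures with fixed $q$,
the largest component of the random fabric has expected size at most
$(\rho(kq)+o(1))N$.
\end{theorem}

\begin{proof}
Since $\tau(t)\le w/t$, the first bound is \eqref{eq:hops} with
$\sigma=1$ and $b=w$.

By \eqref{eq:sum}, whp there are at most $kN$ wires, of total length
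at most $wN$. Counting nodes in a fixed fine grid of subcubes shows
that whp no ball of radius $cL$ contains $\delta N/2$ nodes. So at
least half of the ordered pairs in the subnetwork are $cL$ apart.
Summing load times length over the wires gives $c\theta nL\le wN$.
Summing loads alone gives $\theta n\bar h\le CN$, and
$\bar h\ge c\log L$. The last inequality also holds in any
bounded-degree network. This bounds $\theta$.

Inserting the $d$ coordinate functions into the definition of
$\lambda$ and adding, we get
\begin{equation}
c\lambda nL^2\le\sum_{\text{wires }xy}|x-y|^2\le\sqrt d\,LwN .
\label{eq:test}
\end{equation}

Finally, breadth-first search after failures is dominated by a
branching process with Poisson$(kq)$ offspring. The largest component
has size at most $m$ plus the number of nodes in components larger
than $m$. Take expectations, and let $L$ and then $m$ tend to
infinity.
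\end{proof}

Next consider power laws of any amplitude, on top of any short-range
wiring:
\begin{equation}
p(x,y)=p_0(x,y)+A\max(1,|x-y|)^{-\alpha}.
\label{eq:power}
\end{equation}
Here $p_0\ge0$ vanishes for $|x-y|>r_0$. The numbers $r_0\ge1$ and
$\alpha\ge0$ are fixed, while $A\in[0,1]$ may depend on $L$. This is
the counterpart in our framework of the families in
\cite{teuscher06,li10}.

\begin{theorem}\label{thm:power}
Let \eqref{eq:power} be a $(k,w)$-rule with $2\le w\le L^{1-\xi}$ for
a fixed $\xi>0$. Whp every connected subnetwork with at least
$\delta N$ nodes has $\bar h\ge cH(\log\log L)^{\Delta-1}$. If $w$ is
bounded, then $\bar h\ge H(\log L)^c$. If $\alpha\ge d+1$, then also
$\lambda\le Cw/(L\log L)$.
\end{theorem}

\begin{proof}
The budget forces $A\le CwL^{\alpha-d-1}$, and $A\le Cw/\log L$ when
$\alpha=d+1$. If $\alpha>d$, Lemma~\ref{lem:growth} applies with a
constant $b$ and $\sigma=\min(\alpha-d,3/2)$. Thus
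$\bar h\ge c(\log L)^{\Delta_\sigma}$, which settles three cases:
\begin{itemize}
\item $\alpha>d+1$, where $\Delta_\sigma>\Delta$ and
$H\le C(\log L)^\Delta$;
\item $d<\alpha<d+1$ and $w\ge L^{(d+1-\alpha)/2}$, where
$H\le C\log L$;
\item $\alpha=d+1$ and $w\ge\sqrt{\log L}$, where
$(\log L)^\Delta=H(\log w)^{\Delta-1}$.
\end{itemize}

In the other cases long wires are rare. Induction in \eqref{eq:rec}
with $R=r_0r$ shows that
\begin{equation}
V(r)\le3(2r_0r)^d\quad\text{if }9\tau(r_0)(2r_0)^dr^{d+1}\le1 .
\label{eq:poly}
\end{equation}
In the remaining cases with $\alpha<d+1$ we have
$\tau(r_0)\le CAL^{\max(d-\alpha,0)}\log L\le L^{-c}$, so
\eqref{eq:poly} makes $\bar h$ at least a power of $L$. If
$\alpha=d+1$ and $w<\sqrt{\log L}$, then
$\tau(r_0)\le C/\sqrt{\log L}$, and \eqref{eq:poly} applies at
$s=\lfloor(\log L)^{1/(2d+4)}\rfloor$. With this $s$,
\eqref{eq:growth} yields
$\bar h\ge cs(\log L/\log s)^\Delta\ge H(\log L)^c$.

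If $\alpha\ge d+1$, integration gives
$\int|x-y|^2p(x,y)\,dy\le CwL/\log L$. The bound on $\lambda$ follows
from \eqref{eq:sum} and the first inequality in \eqref{eq:test}.
\end{proof}

\subsection{Discussion}
On a small budget, a power law with $\alpha<d+1$ spends nearly
everything on the longest wires, and one with $\alpha>d+1$ has too few
of them. At $\alpha=d+1$ the budget is split evenly among about
$\log L$ length scales, whereas $O(\log\log L)$ scales will turn out
to be enough. A Gaussian rule of width $O(w)$ whp has no wire longer
than $w\log L$, so it needs $\Omega(L/(w\log L))$ hops.

\section{Analysis B: Reaching the Limits}
\label{sec:B}
We now show that the staircase contains a subnetwork matching
Theorem~\ref{thm:limits}. The main difficulty is that each of the
longest wires must carry a load of order one through a node of bounded
degree. We deal with this by selecting wires whose ends are well
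spread at all smaller scales.

\subsection{Methods}
Fix $\eps>0$ and $q$ with $\rho:=\rho(kq)\ge2\eps$. Since
$qp\ge1-e^{-qp}$, the surviving fabric can be coupled to contain the
union of independent \emph{layers} $0,\dots,J$, with parallel wires
merged. Layer $j$ puts a Poisson number of wires, of mean
$q\kappa_j(x-y)$, between nodes $x$ and $y$. Tile the cube by
\emph{level-$j$ boxes} of side $\ell_j$. These tilings are nested, and
they are used only in the analysis.

A \emph{$\phi$-expander} is a graph in which every set $S$ of at most
half the nodes has at least $\phi|S|$ outgoing edges. For fixed $\phi$
and bounded degree, such a graph on $n$ nodes has diameter $O(\log n)$
and $\lambda\ge c$ \cite{mohar89}. It can route $1/n$ between all
pairs with load $O(\log n)$ on paths of $O(\log n)$ hops
\cite{leighton99}.

We use the stability theorem of Bollob\'as, Janson, and Riordan
\cite[Sec.~3]{bjr07}. Let $\kappa$ be a bounded, almost everywhere
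continuous, irreducible symmetric kernel on the unit cube. Join the
points of a Poisson process of intensity $n$ independently with
probability $1-e^{-\kappa(x,y)/n}$. Let $\rho_\kappa$ be the survival
probability, from a uniform starting point, of the branching process
with Poisson offspring intensity $\kappa(x,\cdot)$. Then for each
$\zeta>0$ there is $\delta>0$ such that the following holds with
probability tending to one. After deleting any set of at most
$\delta n$ nodes, and then adding or deleting at most $\delta n$
edges, the largest component has between $(\rho_\kappa-\zeta)n$ and
$(\rho_\kappa+\zeta)n$ nodes.

The next lemma combines this with two familiar ideas, the spread-out
limit \cite{penrose93} and the removal of sparse cuts (see, e.g.,
\cite{krivelevich18}).

\begin{lemma}\label{lem:base}
For each sufficiently large $M$ there are $\phi,D>0$ such that, with
probability tending to one as $w\to\infty$, layer $0$ in a given
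level-$0$ box contains a $\phi$-expander of maximum degree at most $D$
with between $(\rho-\eps/4)v_0$ and $2v_0$ nodes.
\end{lemma}

\begin{proof}
After rescaling, layer $0$ in the box is a graph of the above type,
with $n=v_0$ and a kernel $\kappa$ that does not depend on $w$ or $L$.
We first show that $\rho_\kappa\ge\rho-\eps/8$.

Use units in which the wire range is $1$ and the box has side $M$.
Choose $\xi>0$ with $a:=\rho((1-\xi)^2kq)\ge\rho-\eps/16$, and let $M$
be so large that $k_0\ge(1-\xi)k$. For $x$ at distance at least $R$
from the boundary, put $\psi(y)=\max(0,1-|y-x|^2/R^2)$. Let
$\bar\psi(y)$ be its average over the unit ball about $y$. Always
$\bar\psi\ge\psi-R^{-2}$. Where $0<\psi<1/(\xi R^2)$, that unit ball
contains a ball of radius $1/4$ on which $\psi\ge1/(4R)$. So
$\bar\psi\ge(1-\xi)\psi$ everywhere, once $R=R(\xi,d)$ is large. By
concavity and the definition of $a$,
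\[
1-\exp(-qk_0a\bar\psi)\ge a\psi .
\]
The survival probabilities are the limit of the iterates of the
monotone map $f\mapsto1-\exp(-qk_0\bar f)$, started from $f=1$, with
functions set to zero outside the box. They are therefore at least
$a\psi$, which equals $a$ at $x$. Hence
$\rho_\kappa\ge a(1-2R/M)^d\ge\rho-\eps/8$ for large $M$.

Apply the stability theorem with $\zeta=\eps/16$, and put
$D=2k/\delta$ and $\phi=\delta/2$. As in \eqref{eq:sum}, we may assume
that there are at most $kn$ edges. Delete the at most $\delta n$ nodes
of degree above $D$, and let $B$ be the largest remaining component.
Every other component has at most $2\zeta n$ nodes, since one added
edge would join it to $B$.

While $B$ has a subset $S$ violating $\phi$-expansion, cut the edges
from $S$ to $B\setminus S$ and remove $S$ from $B$. At most
$2\phi n=\delta n$ edges are cut in total. So at the end some
component still has $(\rho_\kappa-\zeta)n$ nodes or more. This exceeds
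$2\zeta n$, and it exceeds the size of each removed set, which is at
most $(\rho_\kappa+\zeta)n/2$. The component thus lies in $B$, and $B$
is the required expander.
\end{proof}

We now define \emph{good} boxes and their \emph{cores}. A level-$0$
box is good if it contains such an expander, and we fix one as its
core. For $j\ge1$, the \emph{children} of a level-$j$ box are the
cores of its good level-$(j-1)$ subboxes. We try to join each pair of
children by exactly
\[
t_j=\Big\lfloor\frac{q\eps^2v_{j-1}^2}{16g_jv_j}\Big\rfloor
\ge c(\log\ell_j)^3
\]
wires of layer $j$; the inequality follows from \eqref{eq:low} and
$g_j\le\ell_j\log\ell_j$. The ends of the selected wires are called
\emph{level-$j$ ports}.

To select the wires, order the nodes of each child so that every core
inside it is an interval. Cut this order into \emph{groups} of $g_j$
consecutive nodes, the last possibly shorter. A node is \emph{free} if
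it is not a port of a lower level and its group has no level-$j$ port
yet. For each pair of children in turn, inspect the layer-$j$ wires
between them in random order. Accept a wire if both ends are free, and
stop when $t_j$ have been accepted.

The box is good if this succeeds for all pairs and at most a fraction
$\eta_j=\eps2^{-j-2}$ of its subboxes are bad. Its core consists of
its children and the accepted wires. Since $\sum_j\eta_j\le\eps/4$,
every level-$j$ core $U$ satisfies
\begin{equation}
\eps v_j\le(\rho-\eps/2)v_j\le|U|\le2v_j .
\label{eq:size}
\end{equation}
No node is a port twice, so cores have no parallel wires and have
maximum degree at most $D+1$.

\begin{lemma}\label{lem:good}
The whole cube is good whp.
\end{lemma}

\begin{proof}
Condition on the nodes and on the layers below $j$. The number of
layer-$j$ wires between children $A,A'$ is Poisson with mean
$q|A||A'|/(g_jv_j)\ge16t_j$. Their ends are independent and uniform in
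$A$ and $A'$.

A child $A$ receives at most $t_jv_j/v_{j-1}\le|A|/(16g_j)$ level-$j$
ports, whose groups cover at most $|A|/16$ nodes. By the same bound,
it contains at most $\sum_i|A|/(16g_i)\le|A|/16$ lower ports. So each
inspected wire is accepted with conditional probability above $1/2$. A
pair therefore fails with probability at most
$\Pr(\mathrm{Poisson}(8t_j)<t_j)\le e^{-t_j}$, and some pair fails
with probability at most $v_j^2e^{-t_j}\le1/\ell_j$.

Let $\beta_j$ be the probability that a level-$j$ box is bad. Distinct
boxes of one level are independent. If $\beta_{j-1}\le\eta_j/2$, then
Chebyshev's inequality gives
\[
\beta_j\le\frac{4\beta_{j-1}v_{j-1}}{\eta_j^2v_j}+\frac1{\ell_j}.
\]
By Lemma~\ref{lem:base}, $\beta_0$ and hence $\beta_1$ tend to zero as
$w\to\infty$, so they meet this condition for large $w_0$. For
$j\ge2$, \eqref{eq:up} gives $v_{j-1}/v_j\le\ell_j^{-2/5}$ and
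$\log\ell_j\ge(5/4)^{j-1}\log(w/2)$. Inductively,
\[
\beta_j\le C4^j\ell_j^{-2/5}\le\ell_j^{-1/5}\le\eta_{j+1}/2 .
\]
Thus $\beta_J\le L^{-1/5}$ if $J\ge2$. If $J=1$, then $w\ge L^\gamma$
by \eqref{eq:low}, and again $\beta_J\to0$.
\end{proof}

We record two properties of a level-$j$ core $U$. First, by
\eqref{eq:size}, any two of its children satisfy
\begin{equation}
\frac{|A||A'|}{|U|\,t_j}\le Cg_j .
\label{eq:pair}
\end{equation}
Second, a level-$i$ core $B\subset U$ with $i<j$ meets at most
$|B|/g_j+2$ groups. The fraction of its nodes that are level-$j$ ports
is therefore at most
\begin{equation}
\pi_{i,j}:=\frac1{g_j}+\frac2{\eps v_i}.
\label{eq:spread}
\end{equation}

\subsection{Results}
\begin{theorem}\label{thm:main}
Fix $d\ge2$, $k>1$, and $0<\eps\le\rho(k)/2$. There are constants
$M,w_0$ such that, for $w_0\le w\le L$, the staircase is a
$(k,w)$-rule with the following property. For every $q\le1$ with
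$\rho(kq)\ge2\eps$, the surviving fabric whp contains a subnetwork of
bounded degree with at least $(\rho(kq)-\eps)N$ nodes, in which
\begin{enumerate}
\item[(a)] any two nodes $x,y$ are joined by a path of at most $CH$
hops and of length at most $|x-y|+CH(w+L^{4/5})$;
\item[(b)] a throughput of $c/(L/w+\log L)$ is attained on paths of at
most $CH$ hops;
\item[(c)] $\lambda\ge cw/L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Raising $q$ only adds wires. It thus suffices to treat the finitely
many $q$ for which $\rho(kq)$ is a multiple of $\eps/2$, and to find
$(\rho(kq)-\eps/2)N$ nodes for each. One choice of $M$ and $w_0$
serves them all. We take the core of the whole cube, which whp exists
and has the required size and degree. The rest of the proof is
deterministic.

\smallskip\noindent\emph{(a) Hops.}
Two nodes in different children are joined by one selected wire and a
path inside each child. The hop bounds thus obey $D_j\le2D_{j-1}+1$
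and $D_0\le C\log w$, so $D_J\le CH$ by \eqref{eq:J}. Such a path has
at most one wire of layer $J$, of length at most
$|x-y|+2\sqrt d\,\ell_{J-1}$. Its other wires have length at most
$\sqrt d\,\ell_{J-1}$, and $\ell_{J-1}\le w+L^{4/5}$.

\smallskip\noindent\emph{(b) Throughput.}
To \emph{spread} a set $Z$ over a core means that each node of $Z$
divides its own unit of flow equally among all nodes of the core. An
\emph{exchange} spreads the entire core over itself. Call a routing
\emph{short} if its paths have $O(H)$ hops. We need a short exchange
on the top core with load $O(L/w+\log L)$.

Fix an integer $m$ with $(4/5)^m(d+1)\le1$, and let $a=\max(J-m,0)$.
Put $\Gamma=v_a$ if $a\ge1$ and $\Gamma=\log w$ if $a=0$. If $a\ge1$,
then $\ell_a^{d+1}\le L$ and $w\le2\ell_a$, so $v_a\le2L/w$. In both
cases
\[
\Gamma\le v_a,\qquad\Gamma\le2L/w+\log L .
\]

We claim that any subset $Z$ of a level-$a$ core $B$ has a short
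spreading with load at most
\begin{equation}
C(1+\Gamma|Z|/|B|).
\label{eq:basespread}
\end{equation}
If $a\ge1$, use shortest paths. The load is at most the total flow
$|Z|\le2\Gamma|Z|/|B|$.

If $a=0$, then $B$ is an expander and has a short exchange with load
$C\Gamma$. Consider a single commodity with supply one at each node of
$Z$ and demand $|Z|/|B|$ at each node of $B$. The net supply of a set
$S$ is at most $\min(|S|,|B\setminus S|)$. By the max-flow min-cut
theorem, the commodity can be routed with load $1/\phi$. Decompose the
flow into simple paths, each labeled by its source. Following the
shortening idea of \cite{kolman06}, truncate each path of more than
$\lceil\Gamma\rceil$ hops and deposit its flow equally on its first
$\lceil\Gamma\rceil$ nodes. The paths through a node carry at most
$D/\phi$ in total, so each node now holds at most
$|Z|/|B|+D/(\phi\Gamma)$. Each node then divides what it holds equally
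over $B$, using its routes in the exchange. This proves
\eqref{eq:basespread}.

We now show by induction that, for $a\le j\le J$, level-$j$ cores have
a short exchange with load $C(g_j+\Gamma)$, where $g_0=1$. There are
at most $m$ steps, so the constants may grow at each step. The case
$j=a$ is \eqref{eq:basespread} with $Z=B$.

Let $j>a$, let $A$ be a child of a level-$j$ core $U$, and let $Z$ be
the set of level-$j$ ports in $A$. Spread $Z$ within the level-$a$
cores. Then, for $i=a+1,\dots,j-1$, let each node divide what it holds
equally over its level-$i$ core, using the exchange there. By
\eqref{eq:spread}, each node holds at most $\pi_{i-1,j}$ before stage
$i$. The result is a short spreading of $Z$ over $A$ with load at most
\[
C(1+\Gamma\pi_{a,j})+C\!\sum_{a<i<j}\!(g_i+\Gamma)\pi_{i-1,j}
\le C\Big(1+\frac\Gamma{g_j}\Big).
\]
Here we used $\Gamma\le v_a$, and $g_i\le\min(g_j,v_{i-1})$ from
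\eqref{eq:g}.

In the exchange on $U$, pairs within one child use the exchange of
that child, scaled down. The flow between $x\in A$ and $y\in A'$ is
split equally among the $t_j$ wires joining $A$ to $A'$. By
\eqref{eq:pair}, each of these wires carries
$F=2|A||A'|/(|U|t_j)\le Cg_j$. Its port in $A$ must trade $F/|A|$ with
each node of $A$, which it does along its routes in the spreading of
$Z$. This adds a load of at most $Cg_j(1+\Gamma/g_j)$ and completes
the induction. Since $g_J\le2ML/w$, part (b) follows.

\smallskip\noindent\emph{(c) Synchronization.}
Let $T_j$ be the largest value of $1/\lambda$ among level-$j$ cores.
Then $T_0\le C_0$ for a constant $C_0$. We prove $T_j\le Kg_j$ for
$j\ge1$, with a constant $K$ that does not grow with $j$. For a
level-$j$ core $U$ with children $A$,
\begin{multline}
\sum_{x\in U}(f(x)-f_U)^2=\sum_A\sum_{x\in A}(f(x)-f_A)^2\\
+\sum_A|A|(f_A-f_U)^2 .
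\label{eq:anova}
\end{multline}
The first term is at most $T_{j-1}\En_U(f)$.

To bound the second, we compare the values at the level-$j$ ports $Z$
of a child $A$ with $f_A$. Let $f_i(z)$ be the mean of $f$ on the
level-$i$ core containing $z$, so that $f_{j-1}(z)=f_A$. Then
\begin{align*}
\sum_{z\in Z}(f(z)-f_0(z))^2&\le C_0\En_A(f),\\
\sum_{z\in Z}(f_{i-1}(z)-f_i(z))^2&\le\pi_{i-1,j}T_i\,\En_A(f)
\end{align*}
for $1\le i<j$. The second line uses \eqref{eq:spread} and the
identity \eqref{eq:anova} at level $i$. By Minkowski's inequality,
\begin{gather*}
\sum_{z\in Z}(f(z)-f_A)^2\le S_j^2\,\En_A(f),\\
S_j=\sqrt{C_0}+\sum_{i=1}^{j-1}\sqrt{\pi_{i-1,j}T_i}.
\end{gather*}

The second term of \eqref{eq:anova} equals the sum of
$|A||A'|(f_A-f_{A'})^2/|U|$ over unordered pairs of children. By
\eqref{eq:pair}, it is at most $Cg_j$ times the sum of
$(f_A-f_{A'})^2$ over the selected wires $zz'$, where $z\in A$ and
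$z'\in A'$. For each such wire,
\begin{multline*}
\tfrac13(f_A-f_{A'})^2\le(f_A-f(z))^2\\
+(f(z)-f(z'))^2+(f(z')-f_{A'})^2 .
\end{multline*}
Each port belongs to one selected wire. Summing, we obtain
\[
T_j\le T_{j-1}+C_1g_j(1+S_j^2),
\]
where $C_0$ and $C_1$ are unaffected by increasing $w_0$.

Set $K=C_0+1+C_1(1+(\sqrt{C_0}+1)^2)$, and assume $T_i\le Kg_i$ for
$1\le i<j$. By \eqref{eq:g},
\[
\pi_{i-1,j}T_i\le K\Big(\frac{g_i}{g_j}+\frac{2g_i}{\eps v_{i-1}}\Big)
\le\frac{3K}{\eps}\,\ell_i^{-1/5}.
\]
As $\ell_i\ge2^{i-2}w$, a large $w_0$ ensures $S_j\le\sqrt{C_0}+1$ for
all $j$. By \eqref{eq:g} it also ensures $T_{j-1}\le(C_0+1)g_j$. Hence
$T_j\le Kg_j$, and $T_J\le2KML/w$.
\end{proof}

\subsection{Discussion}
Theorems~\ref{thm:limits} and~\ref{thm:main} match for every budget
$w_0\le w\le L$. The staircase is chosen without knowing $q$. For
small $\eps$ it tolerates failure rates arbitrarily close to $1-1/k$,
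beyond which no rule has a giant component. For the connectivity $k=6$
of \cite{teuscher06}, this limit is five wires out of six.

A budget $w=L^{\xi}$, with any fixed $\xi>0$, already gives
$O(\log L)$ hops. No rule improves on this order, including the power
law with $\alpha=1.25$, whose cost per node is of order $L$. Whenever
$w=o(L/\log L)$, the paths in (a) are also nearly straight on the
scale of the chip: their length is $|x-y|+o(L)$.

Design helps by more than a constant factor only for hops. On a regular
grid, a tree that follows the dyadic subdivision has $O(\log L)$ hops
with bounded $w$. Independent wiring loses a factor of order
$(\log L/\log w)^{\Delta-1}$ against this.

\section{Analysis C: Solving Problems}
\label{sec:C}
We turn to packet delivery and to the two tasks considered in
\cite{teuscher06}.

\subsection{Methods}
In \emph{permutation routing}, each node sends one packet and receives
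one, and each wire moves one packet per step. For
\emph{synchronization}, each node $x$ holds a frequency
$f_t(x)\in[0,1]$. Each wire fires at the times of an independent
rate-one Poisson process, and its two ends then adopt their average
\cite{boyd06}. Unlike the messages to random destinations used in
\cite{teuscher06}, this requires no routing. For \emph{density
classification}, the initial values are bits, without a tie, and each
node reports whether its current value exceeds $1/2$.

\subsection{Results}
\begin{corollary}
On the subnetwork $U$ of Theorem~\ref{thm:main}:
\begin{enumerate}
\item[(i)] every permutation can be routed in $O(L/w+\log L)$ steps;
\item[(ii)] the expected variance of the frequencies at time $t$ is at
most $e^{-cwt/L}$ times the initial variance;
\item[(iii)] whp all nodes classify the density correctly from time
$C(L/w)\log L$ on.
\end{enumerate}
No network covered by Theorem~\ref{thm:limits} improves the worst-case
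time in (i) or the worst-case rate in (ii) by more than a constant
factor.
\end{corollary}

\begin{proof}
For (i), send each packet through a uniformly random intermediate node
\cite{valiant81}, drawing both paths from the flow in
Theorem~\ref{thm:main}(b) and removing loops. Each wire is used by
$O(L/w+\log L)$ packets in expectation. By Chernoff's bound, with
positive probability this order holds for all wires at once. Simple
paths can be scheduled in time proportional to their maximum load plus
their maximum number of hops \cite{lmr94}. Finally
$H\le C(L/w+\log L)$, as one sees by treating $w\ge\sqrt L$ and
$w<\sqrt L$ separately. Conversely, if every permutation takes at most
$T$ steps, averaging over permutations gives $\theta\ge1/T$.

A firing of the wire $xy$ lowers $\Phi=\sum_z(f(z)-f_U)^2$ by
$(f(x)-f(y))^2/2$. So
$\frac{d}{dt}\mathbb E\Phi=-\frac12\mathbb E\En_U(f_t)
\le-\frac\lambda2\mathbb E\Phi$, which proves (ii). Conversely, if
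$f_0-f_U$ is an eigenvector for $\lambda$, then
$\mathbb Ef_t-f_U=e^{-\lambda t/2}(f_0-f_U)$. By Jensen's inequality,
$\mathbb E\Phi$ decays no faster than $e^{-\lambda t}$.

For (iii), $|f_U-\frac12|\ge1/(2n)$, so a wrong report requires
$\Phi\ge1/(4n^2)$. At time $8\lambda^{-1}\log n$ this has probability
at most $4/n$, and $\Phi$ never increases.
\end{proof}

\subsection{Discussion}
For synchronization to a fixed accuracy, $U$ need not be identified.
Run the averaging on all surviving wires. Whp there are at most $2N$
nodes, and the same computation on the whole fabric gives
$\int_0^\infty\mathbb E\En_U(f_t)\,dt\le4N$. At a uniformly random
time in $[0,t]$, the expected variance over $U$ is thus at most
$4N/(\lambda nt)\le CL/(wt)$. With bounded $w$ the time scale is $L$,
compared with $L^2$ on a mesh.

\section{Conclusion}
\label{sec:conclusion}
We have determined the best order of hops, throughput, and
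synchronization rate that independent wiring can deliver for a given
amount of wire. One staircase distribution attains all three and is
nearly as robust to link failures as any rule can be. Power laws are
suboptimal once the wire per node is smaller than the chip side by a
power of $L$.

The results are asymptotic. The constants, in particular $w_0$, are
large and have not been optimized, so we make no claim about fabrics
of a few hundred nodes. Every wire has unit capacity and delay
regardless of its length, and the routes are computed with knowledge
of the whole network. Open questions include the sharp constants,
length-dependent delays, and routing from local information only.

\begin{thebibliography}{99}

\bibitem{baran26}
Z.~Baran, J.~Hermon, A.~\v{S}arkovi\'c, A.~Sly, and P.~Sousi.
Random walk on the small-world network model in 3 or more dimensions.
arXiv:2609.12056, 2026.

\bibitem{biskup04}
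M.~Biskup. On the scaling of the chemical distance in long-range
percolation models. \emph{Ann. Probab.}, 32:2938--2977, 2004.

\bibitem{biskup11}
M.~Biskup. Graph diameter in long-range percolation.
\emph{Random Struct. Algorithms}, 39:210--227, 2011.

\bibitem{biskuplin19}
M.~Biskup and J.~Lin. Sharp asymptotic for the chemical distance in
long-range percolation. \emph{Random Struct. Algorithms},
55:560--583, 2019.

\bibitem{bjr07}
B.~Bollob\'as, S.~Janson, and O.~Riordan. The phase transition in
inhomogeneous random graphs. \emph{Random Struct. Algorithms},
31:3--122, 2007.

\bibitem{boyd06}
S.~Boyd, A.~Ghosh, B.~Prabhakar, and D.~Shah. Randomized gossip
algorithms. \emph{IEEE Trans. Inf. Theory}, 52:2508--2530, 2006.

\bibitem{brede10}
M.~Brede. Optimal synchronization in space. arXiv:1001.4921, 2010.

\bibitem{crawford12}
N.~Crawford and A.~Sly. Simple random walk on long range percolation
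clusters I: heat kernel bounds. \emph{Probab. Theory Relat. Fields},
154:753--786, 2012.

\bibitem{dyer20}
M.~E. Dyer, A.~Galanis, L.~A. Goldberg, M.~Jerrum, and E.~Vigoda.
Random walks on small world networks. \emph{ACM Trans. Algorithms},
16(3), 2020.

\bibitem{dcell08}
C.~Guo, H.~Wu, K.~Tan, L.~Shi, Y.~Zhang, and S.~Lu. DCell: a scalable
and fault-tolerant network structure for data centers. In
\emph{Proc. ACM SIGCOMM}, 2008.

\bibitem{kolman06}
P.~Kolman and C.~Scheideler. Improved bounds for the unsplittable flow
problem. \emph{J. Algorithms}, 61:20--44, 2006.

\bibitem{krivelevich18}
M.~Krivelevich. Finding and using expanders in locally sparse graphs.
\emph{SIAM J. Discrete Math.}, 32:611--623, 2018.

\bibitem{lmr94}
F.~T. Leighton, B.~M. Maggs, and S.~B. Rao. Packet routing and
job-shop scheduling in $O$(congestion + dilation) steps.
\emph{Combinatorica}, 14:167--186, 1994.

\bibitem{leighton99}
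T.~Leighton and S.~Rao. Multicommodity max-flow min-cut theorems and
their use in designing approximation algorithms. \emph{J. ACM},
46:787--832, 1999.

\bibitem{li10}
G.~Li, S.~D.~S. Reis, A.~A. Moreira, S.~Havlin, H.~E. Stanley, and
J.~S. Andrade, Jr. Towards design principles for optimal transport
networks. \emph{Phys. Rev. Lett.}, 104:018701, 2010.

\bibitem{li13}
G.~Li, S.~D.~S. Reis, A.~A. Moreira, S.~Havlin, H.~E. Stanley, and
J.~S. Andrade, Jr. Optimal transport exponent in spatially embedded
networks. \emph{Phys. Rev. E}, 87:042810, 2013.

\bibitem{mitsche26}
D.~Mitsche and C.~Scali. Mixing time and isoperimetry of long-range
percolation in the diffusive regime. arXiv:2610.11808, 2026.

\bibitem{mohar89}
B.~Mohar. Isoperimetric numbers of graphs. \emph{J. Combin. Theory
Ser. B}, 47:274--291, 1989.

\bibitem{mourrat18}
J.-C. Mourrat and D.~Valesin. Spatial Gibbs random graphs.
\emph{Ann. Appl. Probab.}, 28:751--789, 2018.

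\bibitem{penrose93}
M.~D. Penrose. On the spread-out limit for bond and continuum
percolation. \emph{Ann. Appl. Probab.}, 3:253--276, 1993.

\bibitem{petermann06}
T.~Petermann and P.~De~Los Rios. Physical realizability of small-world
networks. \emph{Phys. Rev. E}, 73:026114, 2006.

\bibitem{teuscher06}
C.~Teuscher. On irregular interconnect fabrics for self-assembled
nanoscale electronics. arXiv:cond-mat/0606584, 2006.

\bibitem{teuscher07}
C.~Teuscher. Nature-inspired interconnects for self-assembled
large-scale network-on-chip designs. \emph{Chaos}, 17:026106, 2007.

\bibitem{trapman10}
P.~Trapman. The growth of the infinite long-range percolation cluster.
\emph{Ann. Probab.}, 38:1583--1608, 2010.

\bibitem{valiant81}
L.~G. Valiant and G.~J. Brebner. Universal schemes for parallel
communication. In \emph{Proc. ACM STOC}, pages 263--277, 1981.

\end{thebibliography}
\end{document}
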